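\documentclass[11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{{\mathscr V_u}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ut}{\widetilde u}
\newcommand{\Real}{\operatorname{Re}}

\title{Fr\'echet differentiability of the Ursell function\\
       without cluster expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a classical continuous gas at small activity, Hanke has shown that the
thermodynamical limit of the Ursell function is Fr\'echet differentiable in
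$L^1(\R^3)$ with respect to the pair potential. We give a short proof of this
theorem for the same potentials, perturbations, and activities. It rests on one
estimate, the Kirkwood-Salsburg bound for the distribution functions, which we
prove for complex potentials and complex, position dependent activities.
Cauchy's inequality in the activity turns this bound into an $L^1$ bound for the
Ursell function, and Cauchy's inequality in the potential then gives
differentiability.
\end{abstract}

\noindent{\small\textbf{AMS subject classifications.} 82B21, 82B80}

\section{Introduction}
\label{Sec:Introduction}
Consider a gas of identical classical particles in $\R^3$ which interact
through a radial pair potential. Its \emph{pair correlation function}, or
\emph{Ursell function}, measures how far the occurrences of particles at two
given points are from being independent. At small activity this function has a
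thermodynamical limit, and the limit is integrable, cf.~Ruelle~\cite{Ruel69}.
Methods that reconstruct the potential from structural data call for its
derivative with respect to the potential. Hanke established this derivative
first in the supremum norm~\cite{HankI}, and then in the $L^1$
norm~\cite[Theorem~5.3]{HankII}. The latter theorem is our subject.

The proof in \cite{HankII} expands the Ursell function into connected graphs.
By two inductions, which depend on derivative estimates from \cite{HankI}, it
follows the Taylor remainders of orders zero and one through Ruelle's recursion
for the graph sums. Later, Hanke~\cite{HankIBI} treated Lennard-Jones type
potentials in a weighted supremum norm by a shorter method. It can be adapted to
$L^1$, and it is the simplest earlier approach that we know of. There the
potential is moved along a complex line, and Cauchy's formula takes care of the
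remainders. The graph expansion is still needed. It is estimated with Cayley's
formula and with Ueltschi's complex version~\cite{Uelt17} of the tree-graph
inequality of Procacci and Yuhjtman~\cite{PrYu17}, and the derivative is
identified with the help of \cite{HankI}.

We keep the complex line from \cite{HankIBI}, but use no graphs, no tree-graph
inequality, and no estimates from \cite{HankI,HankII}. This is possible because
the Ursell function $\omega$ is the response of the density to a change of the
activity profile. If the activity $z$ is replaced by $z(1+\tau h)$, where $h$ is
bounded and vanishes at the origin, then the density at the origin has the
derivative $\int h\omega$ at $\tau=0$. As $h$ is arbitrary, a \emph{supremum}
bound for the density at complex $\tau$ yields an $L^1$ bound for $\omega$. The
supremum bound, in turn, follows in a few lines from the Kirkwood-Salsburg
equations.

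The individual ingredients are classical, and we only claim their combination
into this proof. The Kirkwood-Salsburg estimate is due to
Ruelle~\cite{Ruel63,Ruel69}. Gallavotti and Miracle-Sole~\cite{GaMi68} used
equations of this type to show analytic dependence on the interaction for lattice
gases. Differentiation with respect to an activity profile is a standard device
in the theory of fluids, cf.~Lebowitz and Percus~\cite{LePe63}, and complex
profiles are central to the work of Michelen and Perkins~\cite{MiPe}. The idea of
deducing cluster properties from analyticity in the activity is found in Lebowitz
and Penrose~\cite{LePn68} and in Duneau, Iagolnitzer, and
Souillard~\cite{DIS73}.

Section~\ref{Sec:Background} fixes the setting, which is that of \cite{HankII}.
The supremum bound is derived in Section~\ref{Sec:Complex}. In
Section~\ref{Sec:L1} we apply Cauchy's inequality twice and arrive at the main
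result, Theorem~\ref{Thm:main}.

\section{Background}
\label{Sec:Background}
Throughout, $\beta>0$ is the inverse temperature, $\Lambda\subset\R^3$ is a cube
with center $0$, and all functions are measurable. A \emph{configuration} is a
finite, possibly empty, tuple $X=(R_1,\dots,R_m)$ of points of $\Lambda$. We
write $\#X=m$ for its length and $(X,Y)$ for the concatenation of two
configurations. For a function $g$ of points and a function $\varphi$ of
configurations we abbreviate
\[
   g^X=\prod_{i=1}^m g(R_i)\,, \qquad
   \int\varphi(Y)\dd Y
   =\varphi(\emptyset)+\sum_{n=1}^\infty\frac1{n!}
    \int_{\Lambda^n}\varphi(R_1,\dots,R_n)\dd R_1\cdots\!\dd R_n\,,
\]
where $g^\emptyset=1$. A pair potential $u$ determines the energy and the Mayer
function,
\[
   U(X)=\sum_{i<j}u(|R_i-R_j|)\,,\qquad f(R)=e^{-\beta u(|R|)}-1\,.
\]
Every potential is given the value $+\infty$ at distance zero. For an activity
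profile $\zeta$ on $\Lambda$ we define the symmetric functions
\begin{equation}
\label{eq:Z}
   p(X)=\zeta^Xe^{-\beta U(X)}\,,\qquad
   Z(X)=\int p(X,Y)\dd Y\,,\qquad
   \rho_\Lambda(X)=\frac{Z(X)}{Z(\emptyset)}\,.
\end{equation}
When $\zeta$ is a constant $z>0$, then $Z(\emptyset)$ is the grand canonical
partition function, and the restriction of $\rho_\Lambda$ to $\Lambda^m$ is the
$m$ particle distribution function. The corresponding pair correlation function,
with one argument placed at the origin, is
\begin{equation}
\label{eq:omega}
   \omega_\Lambda(R)=\rho_\Lambda(R,0)-\rho_\Lambda(R)\rho_\Lambda(0)\,,
   \qquad R\in\Lambda\,.
\end{equation}

The reference potential $u:\R^+\to\R$ is subject to the hypothesis of
\cite{HankII}.

\begin{assumption}
\label{Ass:u}
For some $s>0$ we have $u\geq u_*$ on $(0,s]$ and $|u|\leq u^*$ on $[s,\infty)$,
where $u_*$ and $u^*$ are positive and decreasing on $\R^+$, and
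\[
   \int_0^s u_*(r)\,r^2\dd r=\infty\,,\qquad
   \int_s^\infty u^*(r)\,r^2\dd r<\infty\,.
\]
\end{assumption}

Let $w=u$ on $(0,s]$ and $w=u^*$ on $(s,\infty)$. The \emph{perturbations} of $u$
form the Banach space $\V$ of all $v:\R^+\to\R$ for which
$\norm{v}_\V=\sup|v|/w$ is finite. As in \cite{HankII} we fix $0<t_0<1$ and
constants $B,c_\beta>0$ such that every $\ut=u+v$ with $\norm{v}_\V\leq t_0$
satisfies
\begin{equation}
\label{eq:B}
   \sum_{1\leq i<j\leq m}\ut(|R_i-R_j|)\geq-Bm
   \qquad\text{for all $m\geq1$ and $R_1,\dots,R_m\in\R^3$}\,,
\end{equation}
and
\begin{equation}
\label{eq:cbeta}
   \int_{\R^3}\bigl|e^{-\beta\ut(|R|)}-1\bigr|\dd R\leq c_\beta\,.
\end{equation}
Such constants exist: all these potentials lie between $u-t_0w$ and $u+t_0w$,
which have integrable Mayer functions and are stable by the criterion of Fisher
and Ruelle~\cite{FiRu66}. Any valid choice of $B$ and $c_\beta$ will do. The
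activity is restricted to
\begin{equation}
\label{eq:z}
   0<z<\frac1{c_\beta e^{2\beta B+1}}\,.
\end{equation}

For a real potential $\ut$ with \eqref{eq:B} and \eqref{eq:cbeta}, and a constant
activity with \eqref{eq:z}, the distribution functions $\rho_\Lambda(X)$ converge
for every $X$ as $|\Lambda|\to\infty$, cf.~\cite[Theorem~4.2.3]{Ruel69}. This
defines the \emph{thermodynamical limit}
\begin{equation}
\label{eq:limit}
   \omega[\ut](R)=\lim_{|\Lambda|\to\infty}\omega_\Lambda[\ut](R)\,,
   \qquad R\in\R^3\,,
\end{equation}
where the brackets indicate the potential. In \cite{HankII} this function is
called $\omega^{(2)}(\,\cdot\,,0)$. The facts recalled so far are needed to state
the theorem, and the proof quotes nothing else from statistical mechanics.

\section{Complex potentials and activities}
\label{Sec:Complex}
Since the inequality \eqref{eq:z} is strict, we can fix $c>c_\beta$ and $\eps>0$
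with
\begin{equation}
\label{eq:q}
   q:=(1+\eps)\,z\,c\,e^{2\beta B+1}<1\,.
\end{equation}
We call a complex pair potential \emph{admissible} if its real part satisfies
\eqref{eq:B} and its Mayer function has $L^1$ norm at most $c$. An activity
profile $\zeta:\Lambda\to\C$ is \emph{admissible} if $|\zeta|\leq(1+\eps)z$.

\begin{lemma}
\label{Lem:delta}
There is $\delta\in(0,t_0]$ such that $u+tv$ is admissible whenever $v\in\V$,
$t\in\C$, and $|t|\,\norm{v}_\V\leq\delta$.
\end{lemma}

\begin{proof}
Let $|t|\,\norm{v}_\V\leq\delta\leq t_0$. Then the real part $u+(\Real t)v$
satisfies \eqref{eq:B}, and
\[
   \bigl|e^{-\beta(u+tv)}-e^{-\beta u}\bigr|
   \leq\beta|tv|\,e^{-\beta(u-|tv|)}
   \leq\delta\,\beta w\,e^{-\beta(u-t_0w)}\,.
\]
The function $\beta we^{-\beta(u-t_0w)}$ is at most $1/(1-t_0)$ on $(0,s]$ and at
most $\beta e^{2\beta u^*(s)}u^*$ on $(s,\infty)$. Hence it has a finite integral
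$C$ over $\R^3$, and it suffices to take $\delta$ so small that
$c_\beta+C\delta\leq c$.
\end{proof}

For the rest of this section $U$, $f$, $p$, and $Z$ belong to an arbitrary
admissible potential $\ut$ and an arbitrary admissible profile $\zeta$. With
$a=(1+\eps)ze^{\beta B}<1/c$, stability gives
\begin{equation}
\label{eq:crude}
   |p(X)|\leq a^{\#X}\,,\qquad |Z(X)|\leq a^{\#X}e^{a|\Lambda|}\,.
\end{equation}
For every bounded $g:\Lambda\to\C$ we have the identity
\begin{equation}
\label{eq:binomial}
   \int(1+g)^Y\,p(X,Y)\dd Y=\int g^Y\,Z(X,Y)\dd Y\,.
\end{equation}
To see this, multiply out $(1+g)^Y$ for $\#Y=k+l$. As $p$ is symmetric, the
$\binom{k+l}{k}$ terms with $k$ factors $g$ have the same integral, and
$\binom{k+l}{k}/(k+l)!=1/(k!\,l!)$. So the left-hand side equals
$\iint g^Yp(X,Y,Y')\dd Y'\!\dd Y$, which is the right-hand side. All series
converge absolutely by \eqref{eq:crude}.

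The following is Ruelle's estimate, arranged as a maximum principle.

\begin{proposition}
\label{Prop:sup}
For every admissible potential and every admissible activity profile,
$Z(\emptyset)\neq0$ and $|\rho_\Lambda(X)|\leq c^{-\#X}$ for all
configurations $X$.
\end{proposition}

\begin{proof}
Let $M=\sup_X c^{\#X}|Z(X)|$, the empty configuration included. By
\eqref{eq:crude} $M$ is finite. It is positive, because for $g=-1$ and
$X=\emptyset$ the left-hand side of \eqref{eq:binomial} equals one.

Now let $\#X=m\geq1$. The $m$ sums $\sum_{i\neq j}\Real\ut(|R_i-R_j|)$,
$j=1,\dots,m$, add up to $2\Real U(X)\geq-2Bm$, so one of them is at least $-2B$.
By the symmetry of $Z$ we may assume that this is the first one. Write
$X=(R_1,X')$ and $g=f(R_1-\,\cdot\,)$. Then $|(1+g)^{X'}|\leq e^{2\beta B}$, and
$g$ is bounded by virtue of \eqref{eq:B} for two particles. Separating the
interactions of $R_1$ from the others we find
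\[
   p(X,Y)=\zeta(R_1)\,(1+g)^{X'}(1+g)^Y\,p(X',Y)\,,
\]
and \eqref{eq:binomial} gives the Kirkwood-Salsburg equation
\[
   Z(X)=\zeta(R_1)\,(1+g)^{X'}\int g^Y\,Z(X',Y)\dd Y\,.
\]
Since $\int_\Lambda|g|\dd R\leq c$, it follows that
\[
   c^m|Z(X)|
   \leq c^m(1+\eps)z\,e^{2\beta B}
        \sum_{n=0}^\infty\frac{c^n}{n!}\,\frac{M}{c^{m-1+n}}
   =qM\,.
\]
As $qM<M$, the supremum is attained at the empty configuration. Thus
$|Z(\emptyset)|=M>0$, which proves both assertions.
\end{proof}

\section{Differentiability in $\boldsymbol{L^1(\R^3)}$}
\label{Sec:L1}
Our first application of Cauchy's inequality concerns the activity.

\begin{proposition}
\label{Prop:L1}
For every admissible potential and every box $\Lambda$, the pair correlation
function \eqref{eq:omega} at the constant activity $z$ satisfies
\[
   \int_\Lambda|\omega_\Lambda(R)|\dd R\leq\frac1{c\,\eps}\,.
\]
\end{proposition}

\begin{proof}
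Choose $h:\Lambda\to\C$ with $|h|\leq1$, $h(0)=0$, and
$h\,\omega_\Lambda=|\omega_\Lambda|$ away from the origin. Let $Z$ belong to the
constant activity $z$, and $Z_\tau$ to the profile $z(1+\tau h)$, which is
admissible for $\tau\in\C$ with $|\tau|<\eps$. If $X$ is empty or consists of the
origin alone, then $(1+\tau h)^X=1$. In these two cases \eqref{eq:binomial} with
$g=\tau h$ expands $Z_\tau(X)$ into a convergent power series,
\[
   Z_\tau(X)=\int(\tau h)^Y Z(X,Y)\dd Y
   =Z(X)+\tau\int_\Lambda h(R)Z(X,R)\dd R+O(\tau^2)\,.
\]
By Proposition~\ref{Prop:sup} the density at the origin,
$F(\tau)=Z_\tau(0)/Z_\tau(\emptyset)$, is therefore holomorphic for $|\tau|<\eps$
and bounded by $1/c$. The quotient rule gives
\[
   F'(0)=\int_\Lambda h(R)
         \bigl(\rho_\Lambda(0,R)-\rho_\Lambda(0)\rho_\Lambda(R)\bigr)\dd R
   =\int_\Lambda|\omega_\Lambda(R)|\dd R\,,
\]
and Cauchy's inequality gives $|F'(0)|\leq1/(c\,\eps)$.
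\end{proof}

A second application, this time to the potential, yields Hanke's theorem.

\begin{theorem}
\label{Thm:main}
Under Assumption~\ref{Ass:u} and condition \eqref{eq:z}, the map
$v\mapsto\omega[u+v]$ takes a neighborhood of the origin of $\V$ into $L^1(\R^3)$
and is Fr\'echet differentiable at $v=0$. More precisely, with $c$, $\eps$, and
$\delta$ of Section~\ref{Sec:Complex}, there is an operator
$\partial\omega\in\mathscr L\bigl(\V,L^1(\R^3)\bigr)$ of norm at most
$1/(c\,\eps\delta)$ such that
\[
   \bigl\|\omega[u+v]-\omega[u]-(\partial\omega)v\bigr\|_{L^1(\R^3)}
   \leq\frac{\norm{v}_\V^2}{c\,\eps\delta\,(\delta-\norm{v}_\V)}
   \qquad\text{for}\quad\norm{v}_\V<\delta\,.
\]
\end{theorem}

\begin{proof}
Fix $v\in\V\setminus\{0\}$ and put $T=\delta/\norm{v}_\V$. For $t\in\C$ with
$|t|<T$ the potential $u+tv$ is admissible by Lemma~\ref{Lem:delta}, and we let
\[
   G_\Lambda(t,R)=\omega_\Lambda[u+tv](R)\,,\qquad R\in\Lambda\,,
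\]
extended by zero to $R\notin\Lambda$. The integrand $p$ in \eqref{eq:Z} is
holomorphic in $t$ and obeys \eqref{eq:crude} uniformly. So each $Z(X)$ is
holomorphic and can be differentiated under the integral sign. In particular, its
derivative at $t=0$ is linear in $v$, because the energy is linear in the
potential. By Propositions~\ref{Prop:sup} and \ref{Prop:L1}, $G_\Lambda$ is thus
holomorphic in $t$, the derivative $\partial_tG_\Lambda(0,R)$ is linear in $v$,
and
\begin{equation}
\label{eq:G}
   |G_\Lambda(t,R)|\leq\frac2{c^2}\,,\qquad
   \int_{\R^3}|G_\Lambda(t,R)|\dd R\leq\frac1{c\,\eps}\,.
\end{equation}

Let $\Lambda$ run through a sequence of boxes that increase to $\R^3$. For real
$t$, \eqref{eq:limit} says that $G_\Lambda(t,R)\to\omega[u+tv](R)$. For each
fixed $R$, Vitali's theorem and the first bound in \eqref{eq:G} therefore show
that $G_\Lambda(\,\cdot\,,R)$ converges on the whole disk $|t|<T$, together with
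its derivatives, to a holomorphic function
\[
   G(t,R)=\sum_{k=0}^\infty b_k(R)\,t^k\,.
\]
By Fatou's lemma $G$ inherits the second bound in \eqref{eq:G}. For $0<r<T$,
Cauchy's formula and Fubini's theorem now give
\[
   \norm{b_k}_{L^1(\R^3)}
   \leq\frac1{2\pi r^k}\int_0^{2\pi}\!\!\int_{\R^3}
       \bigl|G(re^{\mathrm i\theta},R)\bigr|\dd R\dd\theta
   \leq\frac1{c\,\eps\,r^k}\,,
\]
and letting $r\to T$ we obtain
\begin{equation}
\label{eq:bk}
   \norm{b_k}_{L^1(\R^3)}
   \leq\frac1{c\,\eps}\Bigl(\frac{\norm{v}_\V}{\delta}\Bigr)^k\,,
   \qquad k\geq0\,.
\end{equation}

Define $(\partial\omega)v=b_1$, and $(\partial\omega)0=0$. Being the pointwise
limit of $\partial_tG_\Lambda(0,\,\cdot\,)$, this function is real valued and
linear in $v$, and \eqref{eq:bk} with $k=1$ is the asserted bound for
$\partial\omega$. Finally, $b_0=\omega[u]$, and if $\norm{v}_\V<\delta$ then
$T>1$, so that $\omega[u+v]=G(1,\,\cdot\,)$. Both functions are integrable, and
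\[
   \omega[u+v]-\omega[u]-(\partial\omega)v=\sum_{k=2}^\infty b_k\,.
\]
Summing \eqref{eq:bk} over $k\geq2$ completes the proof.
\end{proof}

The function $(\partial\omega)v$ is the pointwise derivative of $\omega[u+tv]$ at
$t=0$, so $\partial\omega$ is the same operator as in \cite{HankI,HankII}. The
proof also shows, by \eqref{eq:bk}, that the whole Taylor series converges in
$L^1(\R^3)$ for $\norm{v}_\V<\delta$. Likewise, the first bound in \eqref{eq:G}
gives $|b_k|\leq2c^{-2}T^{-k}$, and hence differentiability in the supremum norm.
The method provides no pointwise rate of decay. It therefore does not replace the
weighted estimates of \cite{HankIBI}, or the separate derivation of integral
operator representations in \cite[Section~6]{HankII}.

\end{document}
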